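\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\NN}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\bfD}{\mathbf D}\newcommand{\bfA}{\mathbf A}
\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}\newcommand{\tX}{\widetilde{\mathcal X}}
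\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Torification with linearly reductive stabilizers]{Torification of actions with linearly reductive stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend torification from diagonalizable groups to noetherian toroidal stacks with a good moduli space. When all stabilizers are linearly reductive, a functorial projective modification makes the moduli space and the map to it toroidal, and a barycentric subdivision then makes the action toroidal. The stabilizers may be noncommutative, nonreduced and of positive dimension, in any characteristic. Without the condition on stabilizers our conclusion fails, but a non-proper modification still makes the quotient map toroidal. An example shows that the good moduli space cannot be dispensed with.
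\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Torification beyond diagonalizable groups}
To torify an action on a toroidal scheme is to modify the scheme until the stabilizers fix the branches of the boundary and no longer jump along the strata. Abramovich and Temkin give a functorial torification of relatively affine actions of diagonalizable groups \cite[Theorem 1.1.1]{AT}. In \cite[\S1.5]{AT} they ask for an extension to linearly reductive stabilizers and to stacks. We give this extension and determine where it stops.

A \emph{toroidal stack} is a noetherian logarithmically regular algebraic stack. It need not be excellent or defined over a field. We call it \emph{good} if it has a good moduli space $\pi\colon\cX\to X$ with affine diagonal, and \emph{tame} if moreover all its stabilizers are linearly reductive. Its inertia is \emph{toroidal} if the stabilizers act trivially on the characteristic monoids and every logarithmic stratum is a gerbe. For quotients by diagonalizable groups this is the notion of \cite[\S3.1.7]{AT}. One cannot always achieve it while keeping a good moduli space (Example~\ref{ex:O2}). So we also use the weaker notion of \emph{almost toroidal} inertia (\S\ref{sec:almost}), in which the stabilizers only have to fix the monomials of weight zero.

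\begin{theorem}[See Theorem \ref{th:main} and Proposition \ref{prop:necessary}]\label{th:A}
Let $\cX$ be a tame toroidal stack with good moduli space $X$. There are projective birational morphisms of toroidal stacks $\cX''\to\cX'\to\cX$ with the following properties.

(i) $\cX'$ has almost toroidal inertia and a good moduli space $X'$, proper over $X$. The space $X'$ is toroidal and $\cX'\to X'$ is logarithmically smooth.

(ii) $\cX''$ is the barycentric modification of $\cX'$, and its inertia is toroidal.

(iii) The construction commutes with strict strongly equivariant morphisms.

Conversely, a good toroidal stack that admits a projective birational morphism from a good toroidal stack with almost toroidal inertia is tame.
\end{theorem}

Corollary~\ref{cor:groups} restates this for group actions. It contains the main theorem of \cite{AT}, and applies for instance to every relatively affine action of an extension of a finite group of invertible order by a torus. If the modification is allowed to be non-proper, tameness can be dropped.

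\begin{theorem}[See Theorem \ref{th:general}]\label{th:B}
Every good toroidal stack $\cX\to X$ admits a birational morphism $\cX'\to\cX$ from a good toroidal stack $\cX'\to X'$ such that $X'\to X$ is projective and birational, $X'$ is toroidal, and $\cX'\to X'$ is logarithmically smooth. The construction commutes with flat strict strongly equivariant morphisms.
\end{theorem}

No stable points are required here. Together with the canonical resolution of toroidal schemes \cite[Theorem 3.4.9]{IT}, the theorem resolves the singularities of $X$.

\begin{remark}
The proof of \cite[Theorem 4.6.5]{AT} begins with the barycentric modification. That operation can destroy relative affineness, which is needed to define torific ideals: consider the blowing up of the origin in $\bfA^2$, with $\Gm$ acting with weights $1,-1$. We therefore perform it last, and we do not use that theorem.
\end{remark}

\subsection{Earlier work}
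Torific ideals come from \cite{AdJ} and \cite{AKMW}. Besides \cite{AT}, the closest results are the following. Gabber treats tame generically free actions of finite groups on toroidal schemes \cite[Theorem 1.1]{IT}. Abramovich, Temkin and W{\l}odarczyk treat toroidal Deligne--Mumford stacks with finite diagonalizable inertia \cite{ATW}. Bergh \cite{Be} and Bergh and Rydh \cite{BR} treat tame stacks with finite inertia that are smooth over a base; in that setting they obtain more, since their centers are smooth. None of these allows stabilizers of positive dimension. Edidin and Rydh \cite{ER}, following Kirwan \cite{Ki}, reduce such stabilizers by non-proper modifications, and resolve the good moduli space when the stack is smooth and has a dense stable locus. Theorem~\ref{th:B} replaces smoothness by logarithmic regularity and removes stability.

\subsection{The method}
For noncommutative stabilizers there is no single torific ideal, so we proceed in three steps. The first deals with the identity components. Their characters are coherent from point to point only up to torsion, which forces us to blow up roots of torific ideals. We use the rational version of the computation in \cite[Lemma 4.5.4]{AT}, and remove the added stack structure at the end, as in \cite{ATW}. The second step subdivides the cones of the quotient rather than those of the stack. The third lowers the dimension of the representation of the stabilizer on the stratum, an induction in the spirit of \cite{Be,BR}. Our charts and signatures are noncommutative versions of those in \cite[\S3.6]{AT}.

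\subsection{Further directions}
The good moduli space cannot be omitted, even for $\Gm$ acting on a regular scheme (Proposition~\ref{prop:counter}). The example is not excellent, and we do not settle the excellent case. For torus actions on varieties one can construct toroidal models from a resolution of a quotient, see \cite{AH,MN}. We also say nothing about reductive groups in positive characteristic that are not linearly reductive.

\section{Toroidal stacks}

\subsection{Logarithmic regularity}

\subsubsection{Conventions}
A \emph{toric monoid} $P$ is fine, saturated and torsion free. We write $P^+$ for its maximal ideal, $P_\QQ$ for its cone, and $z^p$ for the monomial of $p\in P$. The diagonalizable group with character group $L$ is $\bfD_L$. Logarithmic structures are \'etale, fine and saturated; see \cite{Ol} for stacks. The structure of a toroidal stack is determined by its boundary $D$. We write $M_y$ for the characteristic monoid at a geometric point $y$. \emph{Strata} are the connected components of the logarithmic strata. When an ideal is blown up, the new boundary is the union of the preimages of $D$ and of the center. \emph{Projective} means proper and representable, with a relatively ample line bundle.

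\subsubsection{Standard facts}
Let $A$ be a noetherian local ring and $P\to A$ a local homomorphism from a sharp toric monoid. We use the following; see \cite{Ka,Ni,GR} and \cite[\S2.3]{AT}.
\begin{itemize}
\item[(L1)] One has $\dim A\le\dim A/P^+A+\rk P$. Logarithmic regularity means that equality holds and $A/P^+A$ is regular. It is stable under generization and implies normality. It also implies that for every face $F$ the ring $A/(P\setminus F)A$ is logarithmically regular for $F$.
\item[(L2)] $A$ is logarithmically regular for $P\oplus\NN^d$ if and only if it is so for $P$ and the $d$ new elements belong to a regular system of parameters of $A/P^+A$.
\item[(L3)] Logarithmic regularity ascends along logarithmically smooth morphisms, and along strict flat morphisms at points where the fiber is regular. (For stacks, take the fiber over the residual gerbe.) It descends along strict faithfully flat morphisms.
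\end{itemize}

\begin{lemma}\label{lem:log}
(i) Let $P\subseteq P'$ be toric monoids and $\psi\colon P'^\gp/P^\gp\to L$ a homomorphism of finitely generated groups. If $N$ kills the torsion of $\Ker\psi$, then $[\Spec\ZZ[1/N][P']/\bfD_L]\to\Spec\ZZ[P]$ is logarithmically smooth.

(ii) Let $P\to A'\to A$ be local homomorphisms as above, with $A'\to A$ surjective. If $A$ is logarithmically regular and $A'/P^+A'=A/P^+A$, then $A'=A$.
\end{lemma}
\begin{proof}
(i) Choose a lattice $\tilde L$ surjecting onto $L$. Then $\Spec\ZZ[1/N][P'\times_L\tilde L]$ is a smooth cover of the stack, and the torsion of $(P'^\gp\times_L\tilde L)/P^\gp$ lies in $\Ker\psi$. Apply Kato's criterion.

(ii) By (L1), $\dim A'\le\dim A$. So equality holds, $A'$ is logarithmically regular, and hence $A'$ is a domain. A proper quotient of it would have smaller dimension.
\end{proof}

\subsection{Good moduli spaces}

\subsubsection{Special points}
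Let $\pi\colon\cX\to X$ be a good toroidal stack. Then $X$ is noetherian, $\pi$ is of finite type, and $\pi_*$ is exact and commutes with base change; see \cite[\S4]{Al} and \cite[Theorem A.1]{AHR1}. A morphism of good toroidal stacks $\cY\to\cX$ is \emph{strongly equivariant} if it is the base change of the induced map $Y\to X$.

The fiber of $\pi$ over a geometric point $\xi$ has a unique closed point $x=BG_x$, called \emph{special}, and $G_x$ is linearly reductive. Every point of the fiber specializes to $x$. By exactness of $\pi_*$, a homomorphism of vector bundles given at $x$ extends over an \'etale neighborhood of $\xi$. So near $\xi$ a vector bundle is determined by its fiber at $x$.

\subsubsection{Local invariants}
Let $G_x^0$ be the identity component of $G_x$, let $C_x=(G_x^0)_{\rm red}$, and let $L_x$ be the character lattice of $C_x$. We call $x$ \emph{toral} if $C_x$ is a torus. This is automatic in positive characteristic. Each $m\in M_x$ defines a germ of a Cartier divisor, and $C_x$ acts on its conormal line by a \emph{weight} $\chi(m)\in L_x$. Put
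\[K_x=\Ker(\chi\colon M_x^\gp\to L_x).\]
The \emph{signature} $V_x$ is the conormal representation of $BG_x$ in the fiber over $\xi$ of the stratum through $x$. Since invariants lift, $V_x$ is the nontrivial part of the conormal representation of the residual gerbe in the stratum itself. All these data depend only on the fiber of $\pi$, so strict strongly equivariant morphisms preserve them.

We need the following local structure theorem of Alper, Hall and Rydh.

\begin{theorem}[{\cite[Theorem 6.1 and \S\S7--9]{AHR2}}]\label{th:AHR}
Let $R$ be a noetherian strictly henselian local ring with residue field $k$.

(i) Every linearly reductive $k$-group lifts to a linearly reductive $R$-group $G$. It is an extension of a constant group of invertible order by a group $G^0$, which is diagonalizable if $\operatorname{char}k>0$ and split reductive otherwise.

(ii) Let $\cX\to\Spec R$ be a good moduli space of finite type with affine diagonal and closed point $BG_k$, with $G$ as in (i). Then $\cX=[\Spec A/G]$, compatibly with this identification. If $H$ is a smooth affine $R$-group, then $H$-torsors extend from $BG_k$ to $\cX$, and so do isomorphisms between restrictions of $H$-torsors.
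\end{theorem}

\subsection{Charts}

\subsubsection{Models}
Let $\Lambda$ be an integral smooth algebra over $\ZZ$ or $\QQ$. Let $G$ be a $\Lambda$-group which is an extension of a constant group $\Gamma$ of invertible order by a group $G^0$. We require $G^0$ to be diagonalizable, or split reductive with $\QQ\subseteq\Lambda$. Let $C$ be the maximal torus of $G^0$ in the first case, and $C=G^0$ in the second. Let $M$ be a sharp toric monoid, and let
\[G\to H_M:=\bfD_{M^\gp}\rtimes\Aut(M)\]
be a homomorphism sending $G^0$ into the torus. Let $V$ be a representation of $G$ on a free $\Lambda$-module with $V^G=0$. The associated \emph{model} is
\[\cM=[\Spec B/G],\qquad B=\Lambda[M]\otimes\Sym V,\]
with the logarithmic structure given by $M$. It is a good toroidal stack. Its \emph{origin} is $V(M^+,V)$, and $L,K,\chi$ denote the invariants there.

We fix a basis $v_1,\dots,v_d$ of $V$ adapted to the splitting $V=V^C\oplus W$. If $[C,C]$ acts trivially on $V$, we take it to consist of $G^0$-semi-invariants. Then $B=\Lambda[P]$ with $P=M\oplus\NN^d$ and $v_i=z^{e_i}$.

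\subsubsection{The definition}\label{sec:chart}
A \emph{chart} of $\cX$ is a strict strongly equivariant morphism $\cX_U\to\cM$ to a model, where $U$ is affine and \'etale over $X$. It is \emph{centered} at $\xi$ if the special point $x$ maps to the origin. In that case $G_x,M_x,V_x$ are given by $G,M,V$.

For a centered chart we write $R$ for the strict henselization of $X$ at $\xi$, and $A=R\otimes_{B^G}B$. The morphism $\Spec A\to\cX_R$ is flat, and its fiber over $BG_x$ is a reduced point, again denoted $x$. By (L3) and (L2),
\begin{equation}\label{eq:P}
A_x\text{ is logarithmically regular both for }M\text{ and for }P.
\end{equation}
Note also that a finite $G$-equivariant $A$-module which vanishes at $x$ is zero.

\begin{theorem}\label{th:chart}
If $x$ is toral, or if $X$ lies over $\QQ$, then there is a chart centered at $\xi$.
\end{theorem}
\begin{proof}
Let $R$ be as above, with residue field $k$. Put $M=M_x$ and $\Gamma=\pi_0(G_x)$.

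{\sc Step 1: \em the monomials.} Extend $BG^0_x\to BG_x$ to a $\Gamma$-torsor $\cX^0\to\cX_R$. The normalization of the boundary of $\cX^0$ is finite, and its closed points are the branches of $D$ at $x$. Its good moduli space is finite over the henselian ring $R$, so these points lie on different components. Hence every $m\in M$ defines a Weil divisor on $\cX^0$. This divisor is Cartier at the unique closed point, hence everywhere. The resulting homomorphism from $M$ to Cartier divisors is $\Gamma$-equivariant, so it defines a strict morphism $\cX_R\to[\Spec\ZZ[M]/H_M]$. In particular we get an $H_M$-torsor on $\cX_R$ and a homomorphism $G_x\to H_M$.

{\sc Step 2: \em the model.} The group $G_x$, this homomorphism and $V_x$ are defined over a finitely generated subfield $k_0\subseteq k$. Choose a separating transcendence basis $u$ of $k_0$. Let $\Lambda_0$ be the strict henselization of $\ZZ[u]$ at the prime generated by $\operatorname{char}k$. Lifting $u$ gives a local homomorphism $\Lambda_0\to R$. Lift the three data to $\Lambda_0$ using Theorem~\ref{th:AHR}, applying part (ii) to $BG$. By our hypothesis they descend to a model over some $\Lambda\subset\Lambda_0$.

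By Theorem~\ref{th:AHR}(ii), $\cX_R=[\Spec A/G]$ and the torsor of Step 1 is induced by $G\to H_M$. This gives an equivariant map $\Lambda[M]\to A$. By linear reductivity we can also lift $V_x$ to an equivariant map $V\to\fm_x$. We obtain $B\to A$, and \eqref{eq:P} holds for this $A$ by the same argument as before.

{\sc Step 3: \em strong equivariance.} By construction $R\otimes_\Lambda B$ surjects onto $A/(\fm_RA+\fm_x^n)$ for all $n$. Each isotypic component of $A/\fm_RA$ is finite dimensional, so it embeds in one of these quotients. The isotypic components of $A$ are finite $R$-modules, so $R\otimes_\Lambda B\to A$ is onto by Nakayama's lemma.

Thus $A'=R\otimes_{B^G}B$ surjects onto $A$. Taking invariants shows that both $A'/P^+A'$ and $A/P^+A$ equal $R/(P^+B)^GR$. By Lemma~\ref{lem:log}(ii), $A'\to A$ is an isomorphism at $x$, hence an isomorphism. Finally, spread out from $R$ to an \'etale neighborhood of $\xi$.
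\end{proof}

We say that $\cX$ \emph{has charts} if there is a chart centered at every point of $X$. The theorem shows that the toral points form an open subspace $X^{\rm t}\subseteq X$, and $X=X^{\rm t}\cup X_\QQ$ as sets.

\section{Toroidal actions}

\subsection{Signatures}

\subsubsection{Tameness}
Tameness can be read off from the signatures.

\begin{lemma}\label{lem:tame}
A good toroidal stack is tame if and only if $[C_x,C_x]$ acts trivially on $V_x$ for every special point $x$. A tame stack has charts.
\end{lemma}
\begin{proof}
If $x$ is toral, all subgroups of $G_x$ are linearly reductive, and so are all stabilizers in its fiber. Otherwise take a chart of $\cX_\QQ$ centered at $x$. If $[C,C]$ acts trivially on $V$, it acts trivially on $B$. Then every stabilizer contains it and is therefore reductive. If not, take a highest weight vector in a nontrivial irreducible $[C,C]$-submodule of $V^*$. It defines a point in the fiber of $x$. Its $[C,C]$-orbit is a punctured cone over a flag variety, which is not affine. So its stabilizer in $[C,C]$ is not reductive, and neither is its stabilizer in $G$.

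Now let $\cX$ be tame and connected, with a non-toral special point. Then the generic stabilizer contains a nontrivial connected semisimple group. So no point is toral, and $X$ lies over $\QQ$. In either case Theorem~\ref{th:chart} applies at every point.
\end{proof}

\subsubsection{Variation of the signature}
We work over an algebraically closed field $\kappa$. For a linearly reductive group $H$, write $\equiv$ for equality in its representation ring modulo the trivial representation. For a finitely generated $\ZZ[\pi_0(H)]$-module $N$, put $[N]=[N\otimes\kappa]-[\operatorname{Tor}_1^\ZZ(N,\kappa)]$. This class is additive, and it vanishes on finite modules, as one checks on simple ones. So it depends only on $N\otimes\QQ$. The same cancellation is used in \cite[Appendix B]{BR}.

\begin{lemma}\label{lem:sign}
Let a linearly reductive group $G$ act on a toroidal $\kappa$-variety with a good quotient, and suppose that $[C,C]$ acts trivially. Let $y$ be a point with closed orbit and $S$ the stratum through $y$. Then
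\[[V_y]\equiv[T^*_yS]-[\Ker(L\to L_y)].\]
\end{lemma}
\begin{proof}
The signature is the nontrivial part of the conormal space $N$ at $y$ of the orbit $G/G_y\subseteq S$. The orbit is a local complete intersection and $S$ is smooth, so $N\to T_y^*S$ is the cotangent complex of the orbit at $y$. The component of the orbit through $y$ is the diagonalizable group $G^0/(G^0\cap G_y)=\bfD_{L'}$, on which $G_y$ acts by conjugation. Resolving $L'$ equivariantly by two lattices shows that its cotangent complex has class $[L']$. Finally, $L'\otimes\QQ=\Ker(L\to L_y)\otimes\QQ$.
\end{proof}

\subsubsection{Two conditions}
For a special point $x$ consider the conditions
\begin{itemize}
\item[(T1)] $C_x$ acts trivially on $V_x$;
\item[(T2)] $G_x$ acts trivially on $K_x$.
\end{itemize}
A stack satisfies one of them if all its special points do. By Lemma~\ref{lem:tame}, (T1) implies tameness.

\begin{corollary}\label{cor:sign}
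Let $\cM$ be a model in which $[C,C]$ acts trivially on $V$. Let $y$ be a geometric point, and $F\subseteq M$ the face of monomials that do not vanish at $y$.

(i) If $y$ is special, then $C_y$ has the same multiset of nonzero weights on $V_y$ and on $V$.

(ii) Suppose the origin satisfies (T1). Then $y$ is special if and only if $F\cap K$ contains an interior element of $F$. In that case $y$ satisfies (T1) and $K_y\otimes\QQ=(K/K\cap F^\gp)\otimes\QQ$.

(iii) Suppose the origin satisfies (T1) and (T2). Then so does every special $y$, and $V_y\cong V/V^{G_y}$.
\end{corollary}
\begin{proof}
Here $[T_y^*S]=[F^\gp]+[V]$. Since $C_y$ acts trivially on $F^\gp$ and on $L$, Lemma~\ref{lem:sign} gives (i). Under (T1), the $C$-orbit of $y$ is closed if and only if the cone spanned by $\chi(F)$ is a linear space, which is the stated condition. Moreover $\Ker(L\to L_y)$ is then rationally spanned by $\chi(F)$. This gives the formula for $K_y$, and also $[V_y]\equiv[V]+[K\cap F^\gp]$. Parts (ii) and (iii) follow.
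\end{proof}

\subsection{Toroidal quotients}

\subsubsection{Almost toroidal inertia}\label{sec:almost}
The inertia of a good toroidal stack is \emph{almost toroidal} at a special point $x$ if $V_x=0$ and (T2) holds at $x$. We omit $x$ when this holds at all special points. By Corollary~\ref{cor:sign}(iii) the condition is open on $X$, provided there is a chart centered at $x$.

In a model with $V=0$ and (T2), the group $G$ acts on $z^m$ by a character for every $m\in K$. Let $M_0\subseteq M\cap K$ be the submonoid on which this character is trivial. Then $B^G=\Lambda[M_0]$. The next result extends \cite[Theorem 3.3.12]{AT}.

\begin{proposition}\label{prop:quot}
Suppose that $\cX$ has almost toroidal inertia. Then $X$ is toroidal, with boundary the image of those components of $D$ that do not dominate a component of $X$, and $\pi$ is logarithmically smooth. The monoid at $\xi$ is $M_0$, and the stratum through $\xi$ is locally the good moduli space of the stratum through $x$.
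\end{proposition}
\begin{proof}
Take a chart centered at $\xi$, so that $A=R\otimes_{\ZZ[M_0]}\ZZ[M]$. Then $R/M_0^+R=A/M^+A$ is regular.

Choose a maximal chain of faces of $M_0$. Let $F_j$ be the smallest faces of $M$ containing its members; they cut out the given chain. By (L1), the ideals $(M\setminus F_j)A_x\cap R$ form a strictly increasing chain of primes ending with $M_0^+R$. So $\dim R\ge\dim R/M_0^+R+\rk M_0$, and $R$ is logarithmically regular for $M_0$.

Taking invariants gives $\fp A\cap R=(\fp\cap M_0)R$ for every prime ideal $\fp\subset M$. This identifies the boundary, and shows that the logarithmic structure on $R$ does not depend on the chart.

Now let $\eta$ be any other point of $U$. Choose a chart of $\cM$ centered at the image of $\eta$, and apply the above both to $\cM$ and to $\cX$. It follows that the structure defined by $M_0$ is logarithmically regular at $\eta$. Hence $X$ is toroidal.

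Suppose that $m\in M^\gp$ is $G^0$-invariant and is torsion modulo $M_0^\gp$. Then $|\Gamma|m$ is $G$-invariant and lies in the rational span of $M_0$, so it lies in $M_0^\gp$. By Lemma~\ref{lem:log}(i), $\cM\to\Spec\Lambda[M_0]$ is logarithmically smooth, and hence so is $\pi$.
\end{proof}

\subsubsection{The barycentric modification}
This is the projective logarithmic blowing up given by the barycentric subdivision of all cones, see \cite[\S4.1]{AT}. It commutes with strict morphisms, and so it is defined for stacks.

\begin{proposition}\label{prop:bary}
If $\cX$ has almost toroidal inertia, then its barycentric modification has toroidal inertia.
\end{proposition}
\begin{proof}
The rays of a cone of the subdivision are barycenters of cones of distinct dimensions. So the stabilizers act trivially on the monoids.

It suffices to prove that the strata are gerbes for a model with $V=0$. A cone $\phi$ of the subdivision gives the stratum $[\bfD_Q/G_\phi]$, where $Q=\phi^\perp\subseteq M^\gp$ and $G_\phi$ is the stabilizer of $\phi$. Let $Q_0\subseteq Q\cap K$ be the group of $G_\phi$-invariant monomials. The group $C$ acts transitively on the fibers of $\bfD_Q\to\bfD_{Q\cap K}$. By (T2), $G_\phi$ acts on $\bfD_{Q\cap K}$ by translations, through a surjection onto $\bfD_{(Q\cap K)/Q_0}$. So $G_\phi$ acts transitively, in the flat topology, on the fibers of $\bfD_Q\to\bfD_{Q_0}$. Thus the stratum is a gerbe over $\bfD_{Q_0}$.
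\end{proof}

\section{Torification}

\subsection{Reduction to models}

\subsubsection{Toric modifications}
A proper birational morphism of toroidal stacks $\cM'\to\cM$ to a model is \emph{toric} if its pullback to $\Spec B$ is covered by open substacks
\begin{equation}\label{eq:toric}
[\Spec\Lambda[P']/\bfD_{P'^\gp/P^\gp}],\qquad P'=Q\oplus\NN^e,
\end{equation}
where $P'\supseteq P$ is toric, $P'^\gp/P^\gp$ is finite, and the logarithmic structure is given by $Q$.

To see that a normalized blowing up or normalized root stack of $\cM$ is toric, it is enough to find such a covering for the corresponding modification of $\Spec B$. Indeed, $G^0$ is smooth or acts through the torus of $B$, so it acts on this modification and on its logarithmic structure. The quotient is toroidal by (L3), hence normal.

\begin{lemma}\label{lem:transfer}
Consider a class of good toroidal stacks with charts which is stable under \'etale localization on $X$ and contains the models of their centered charts. Suppose that to each member $\cX$ we assign a normalized blowing up $\cX'\to\cX$, possibly followed by normalized roots of divisors. Assume that the ideals involved are compatible, up to integral closure, with strict strongly equivariant morphisms, and that $\cM'\to\cM$ is toric for models. Then $\cX'$ is toroidal, proper and birational over $\cX$, and its formation commutes with strict strongly equivariant morphisms.
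\end{lemma}
\begin{proof}
Take a chart centered at $\xi$. By Lemma~\ref{lem:log}(i), the pullback of \eqref{eq:toric} to $\Spec A$, with the structure given by $P'$, is logarithmically smooth over $(\Spec A,P)$. By \eqref{eq:P} and (L3) it is logarithmically regular at the points over $x$, and the locus where $P$ is invertible is dense near them. By (L2) it is logarithmically regular there for $Q$ as well. Every point of $\cX_R\times_\cM\cM'$ specializes to a point over $x$. So this stack is toroidal, hence normal, and it is birational to $\cX_R$. Therefore it equals $\cX'_R$.

Let $h\colon\cY\to\cX$ be strict and strongly equivariant, and suppose that $\cX'$ is already known to be toroidal and proper over $\cX$. A centered chart of $\cX$ pulls back to centered charts of $\cY$. So, by the first paragraph, $\cY\times_\cX\cX'$ is toroidal and equals $\cY'$ over every strict henselization of $Y$, hence everywhere. Taking $h$ to be a chart shows that $\cY'$ is always toroidal and proper over $\cY$. Both assertions follow.
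\end{proof}

\begin{lemma}\label{lem:homog}
Let $f\colon\cX'\to\cX$ be a normalized blowing up of a fractional ideal which is pulled back from the normalized blowing up of each model. Suppose that on the model the ideal is generated by $C$-semi-invariants of a single $G$-invariant weight $l$. Then $\cX'$ has a good moduli space $X'$, proper over $X$, and $f$ sends special points to special points. If $l=0$ in all charts, then $X'\to X$ is projective.
\end{lemma}
\begin{proof}
On the model let $\cR$ be the normalized Rees algebra, and let $\cR'\subseteq\cR$ consist of the elements of degree $n$ and weight $nl$, for all $n$. The ideal is generated by $\cR'_1$. So $\Proj\cR\to\Proj\cR'$ is everywhere defined and affine, and it is a good quotient by $C$. The further quotient by the finite group $G/C$ exists and is projective over $\Spec B^G$. Good moduli spaces commute with base change and glue, which gives $X'$. If $l=0$, then $X'=\Proj\bigoplus_n\pi_*f_*\cO(n)$. The assertion on special points holds because $\cX'\to\cX\times_XX'$ is proper.
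\end{proof}

When these two lemmas apply, a condition on the special points of $\cX'$ can be checked on the models, at the geometric points of $\cM'$ above the origin.

\begin{lemma}\label{lem:perm}
Let $0\ne J=(v_1,\dots,v_e,z^{m_1},\dots,z^{m_k})\subseteq B$ be a $G$-stable ideal, where $m_j\in M$. Then its normalized blowing up is toric.
\end{lemma}
\begin{proof}
On the chart of $z^{m_1}$, take for $Q$ the saturation of $M+\sum_j\NN(m_j-m_1)$. The free coordinates are $v_i/z^{m_1}$ for $i\le e$ and $v_i$ for $i>e$. On the chart of $v_1$, take the saturation of $M+\NN e_1+\sum_j\NN(m_j-e_1)$. The free coordinates are $v_i/v_1$ for $1<i\le e$ and $v_i$ for $i>e$. In both cases $Q$ defines the new boundary.
\end{proof}

\subsection{The identity components}\label{sec:step1}

\subsubsection{Torific ideals}
For a vector bundle $\cE$ on a stack with a good moduli space, let $\cJ(\cE)$ be the image of $\pi^*\pi_*\cE^\vee\otimes\cE\to\cO$. It is the sum of the images of all homomorphisms $\cE\to\cO$ defined locally on the moduli space. Its formation commutes with base change on the moduli space.

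Let $\cX$ be tame. Given a chart with a tame model, let $\cX_U^0\to\cX_U$ be the pullback of the finite \'etale cover $[\Spec B/G^0]\to\cM$. The representation $\Lambda v_i$ of $G^0$ defines a line bundle $\cL_i$ on $\cX_U^0$. Put $I_i=\cJ(\cL_i^{\otimes n})$. This is the ideal generated by the semi-invariants with the same character as $v_i^n$. We take $n$ sufficiently divisible, so that replacing $n$ by a multiple replaces $I_i$ by the corresponding power.

\begin{lemma}\label{lem:glue}
\'Etale locally on $\cX$, the multiset of integral closures of the $I_i$ is independent of the chart, up to unit ideals.
\end{lemma}
\begin{proof}
We may assume that the two charts have the same $U$. Let $\cW$ be the fiber product over $\cX_U$ of the two covers. For a line bundle $\cL$ on one of the covers, the ring $\bigoplus_n\Gamma(\cW,\cL^{\otimes-n})$ is finite over the corresponding ring of that cover. So, up to integral closure, $\cJ(\cL^{\otimes n})$ may be computed on $\cW$.

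Let $w$ be a special point of $\cW$. By Corollary~\ref{cor:sign}(i), the two families of line bundles have the same multiset of nonzero $C_w$-weights. Bundles with equal weights have isomorphic $n$-th powers at $w$, hence near $w$. A bundle of weight zero has trivial $n$-th power and gives the unit ideal.
\end{proof}

\subsubsection{The modification}
Let $\cX_1\to\cX$ be the normalized blowing up of $\prod_iI_i$. Let $\tX_1\to\cX_1$ be obtained by taking the $n$-th root of each divisor $I_i\cO_{\cX_1}$ and normalizing. A dominant morphism from a normal scheme to $\cX$ lifts to $\tX_1$ exactly when each $I_i$ becomes the $n$-th power of an invertible ideal. The lift is then unique up to a unique isomorphism. Hence the local constructions glue by Lemma~\ref{lem:glue}, and they are independent of $n$.

\begin{proposition}\label{prop:step1}
The stack $\tX_1$ is a good toroidal stack satisfying (T1). The morphism $\cX_1\to\cX$ is projective and birational. The stacks $\tX_1$ and $\cX_1$ have the same good moduli space $X_1$, which is proper over $X$. Their formation commutes with strict strongly equivariant morphisms.
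\end{proposition}
\begin{proof}
{\sc Step 1: \em the covering.} Consider a model, extend $\chi$ to $P$, and put
\[\Delta_i=\{p\in P_\QQ:\ \chi(p)=\chi(e_i)\}.\]
The ideal $I_i$ is generated by monomials in $n\Delta_i$, among them all the vertices. Choose a vertex $q_i$ of each $\Delta_i$. Let $P'$ consist of the points of the lattice $P^\gp+\sum_i\ZZ q_i$ in the cone generated by $P$ and the sets $\Delta_i-q_i$.

The schemes $\Spec\Lambda[P'\cap P^\gp]$ cover the normalized blowing up, and on each of them $I_i=(z^{nq_i})$. The stack $[\Spec\Lambda[P']/\bfD_{P'^\gp/P^\gp}]$ is normal and maps to the root stack. This map is finite and birational, because the $q_i$ generate $P'^\gp/P^\gp$. So these stacks cover the normalized root stack.

{\sc Step 2: \em the splitting.} Let $e_i^*$ be the $i$-th coordinate on $P=M\oplus\NN^d$, and let $\mathcal I$ be the set of $i$ such that $e_i^*(q_j)=0$ for all $j$. For $i\in\mathcal I$ the function $e_i^*$ is integral and nonnegative on $P'$. Consider the projection
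\[p\longmapsto p-e_i^*(p)(e_i-q_i),\]
which substitutes $q_i$ for $e_i$. It preserves $P_\QQ$ and $\chi$, hence each $\Delta_j$, and it fixes each $q_j$. So it preserves $P'$. Since $e_i-q_i\in P'$, we obtain
\[P'=Q\oplus\bigoplus_{i\in\mathcal I}\NN(e_i-q_i).\]

A toric prime divisor lies outside the new boundary if and only if its ray vanishes on $M$ and on all $q_j$. Such a ray is a nonnegative combination of the $e_i^*$ with $i\in\mathcal I$, so by extremality it is one of them. Thus $Q$ defines the new boundary, and the modification is toric.

Lemma~\ref{lem:transfer} now applies to $\tX_1$. The covering shows that $\cX_1$ is the relative coarse space of $\tX_1$, so it commutes with the same base changes. The product $\prod_iI_i$ is generated in the $G$-invariant weight $n\sum_i\chi(e_i)$, so Lemma~\ref{lem:homog} gives $X_1$. The invertible ideal $\prod_iI_i\cO_{\cX_1}$ is globally defined and relatively ample.

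{\sc Step 3: \em condition (T1).} Let $x'$ be a point above the origin. The face of $P'$ that is invertible at $x'$ contains no nonzero element of $P$. So it is spanned by elements of the sets $\Delta_i-q_i$, which have weight zero. The coordinates $z^{e_i-q_i}$ also have weight zero. Near $x'$ our stack has the \'etale cover $[\Spec\Lambda[P']/\tilde G]$, where $\tilde G=G^0\times_{\bfD_{P^\gp}}\bfD_{P'^\gp}$. We have just seen that the reduced identity component of $\tilde G$ acts trivially on the stratum through $x'$. Hence it equals $C_{x'}$ and acts trivially on $V_{x'}$.
\end{proof}

\subsection{The monoids}\label{sec:step2}
In this section $\cX$ satisfies (T1).

\subsubsection{The quotient cones}
Let $\sigma_y$ be the cone dual to $M_y$. Each face $\phi$ of $\sigma_y$ determines a stratum. Let $b_\phi$ be the sum of the primitive generators of the rays of $\phi$. For a special point $x$, let $\bar\sigma_x$ be the image of $\sigma_x$ in $K_x^\vee\otimes\QQ$; it is the cone dual to $M_x\cap K_x$. Adapting the terminology of \cite[\S3.3]{AT}, we call $x$ \emph{loose} if $\bar\sigma_x$ is strictly convex.

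By Corollary~\ref{cor:sign}(ii), a stratum either consists of special points or contains none. In the first case we call it special, and $\rk K_y$ is constant along it. The faces of $\sigma_x$ that give special strata are the preimages of the faces of $\bar\sigma_x$, and $\rk K_y$ is the dimension of the corresponding face of $\bar\sigma_x$.

\subsubsection{Blowings up along invariants}\label{sec:c}
Let $c$ be a function on the boundary strata with values in $\QQ\cup\{-\infty\}$, finite on the divisorial ones. Put
\[\Theta_y=\{m\in M_y^\gp\otimes\QQ:\ \langle m,b_\phi\rangle\ge c(\phi)\text{ for all faces }\phi\ne0\}.\]
These polyhedra are compatible with generization. Indeed, adding a large interior element of a face $F\subseteq M_y$ makes all the inequalities with $\phi\not\subseteq F^\perp$ hold. So the monomials in $n\Theta_y$ generate a coherent fractional ideal $\cR_n$. Let $\cX_c$ be the normalized blowing up of the fractional ideal generated by $\pi_*\cR_n$, for sufficiently divisible $n$.

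On a model put $\Delta=\Theta\cap(K\otimes\QQ)$. We assume that $\Delta$ has full dimension in $K\otimes\QQ$. By (T1), $\cR_n^C$ is generated over $B^C$ by the monomials in $n\Delta$. The ring $\bigoplus_n\cR_n^C$ is finite over $\bigoplus_n\cR_n^G$. So $\cM_c$ is the normalized blowing up of the monomials in $n\Delta$. It is toric, and Lemmas~\ref{lem:transfer} and \ref{lem:homog} apply with $l=0$.

The chart at a vertex $q$ of $\Delta$ has the cone generated by $M$ and $\Delta-q$. Its intersection with $K\otimes\QQ$ is the cone generated by $\Delta-q$. At a point $x'$ above the origin the invertible monomials lie in $K$. Therefore $C$ fixes $x'$ and acts trivially on its stratum, so (T1) holds at $x'$. Moreover, $\bar\sigma_{x'}$ is a cone of the normal fan of $\Delta$. It spans $K_{x'}^\vee\otimes\QQ$ and is preserved by $G_{x'}\subseteq G$.

\begin{proposition}\label{prop:step2}
There is a projective birational morphism $\cX'\to\cX$ from a good toroidal stack satisfying (T1) and (T2), with $X'\to X$ projective. It commutes with strict strongly equivariant morphisms.
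\end{proposition}
\begin{proof}
First take $c=-1$ on the divisorial strata and $c=-\infty$ on the others. Then $\Delta$ contains a neighborhood of $0$, so its normal cones are strictly convex. After replacing $\cX$ by $\cX_c$ we may thus assume that all special points are loose.

Now each nonzero face of $\bar\sigma_x$ has a barycenter, namely the image of $b_\phi$, where $\phi$ is the preimage of that face. Let $r$ bound the ranks of the monoids. Take $c=0$ on the divisorial strata, $c=\varepsilon^{r-k}$ on the special strata with $k=\rk K_y\ge2$, and $c=-\infty$ on the others.

The barycentric subdivision of $\bar\sigma_x$ is the sequence of star subdivisions at the barycenters of the faces of dimension $k=r,\dots,2$. Let $h_k$ be the piecewise linear function on the $k$-th subdivision that equals $1$ at these barycenters and $0$ on all other rays. It is strictly concave on each cone of the preceding subdivision. For small $\varepsilon>0$ the sum $\sum_k\varepsilon^{r-k}h_k$ is therefore strictly concave, and its polyhedron is $\Delta$. So the normal fan of $\Delta$ is the barycentric subdivision. There are finitely many strata, so one $\varepsilon$ works everywhere, and $\cX_c$ does not depend on it.

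Each cone $\bar\sigma_{x'}$ of $\cX_c$ is spanned by barycenters of faces of distinct dimensions. The group $G_{x'}$ must fix each of them, so it acts trivially on $K_{x'}$.
\end{proof}

\subsection{The signatures}\label{sec:step3}

\begin{proposition}\label{prop:step3}
If $\cX$ satisfies (T1) and (T2), there is a projective birational morphism $\cX'\to\cX$ from a good toroidal stack with almost toroidal inertia, with $X'\to X$ projective. It commutes with strict strongly equivariant morphisms.
\end{proposition}
\begin{proof}
Suppose that $\dim V_x\le t$ for all special $x$, where $t\ge1$. We construct a functorial blowing up which preserves (T1) and (T2) and achieves $\dim V_x<t$ everywhere. It is the identity if this inequality already holds. The proposition then follows by descending induction on $t$.

{\sc Step 1: \em the center.} On a chart with $\dim V=t$ put $J=\cJ(V\otimes\cO)$. On a chart with $\dim V<t$ put $J=(1)$. Let $y$ be a special point of a chart of the first kind, and apply Corollary~\ref{cor:sign}(iii). If $\dim V_y<t$, then $V^{G_y}\ne0$. An invariant functional on the fiber at $y$ extends to a homomorphism $V\otimes\cO\to\cO$, so $J$ is the unit ideal near $y$. If $\dim V_y=t$, then near $y$ the bundle $V\otimes\cO$ is the unique one with fiber $V_y$. So the ideals $J$ glue, and they are compatible with strict strongly equivariant morphisms.

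On a model, $J$ is generated by the images of all equivariant maps $V\to B$. Modulo $VB$, such a map lands in $\Lambda[M\cap K]$ by (T1). By (T2) this ring is a direct sum of characters. Hence
\[J=(v_1,\dots,v_t,z^{m_1},\dots,z^{m_k}),\]
where each $m_j$ lies in $M\cap K$ and $G$ acts on $z^{m_j}$ by a character $\psi_j$ occurring in $V$. These generators are $C$-invariant, so Lemmas~\ref{lem:perm}, \ref{lem:transfer} and \ref{lem:homog} apply.

{\sc Step 2: \em the new signatures.} Let $x'$ be a special point above the origin and $S$ its stratum. The group $C$ fixes $x'$, so $[V_{x'}]\equiv[T^*_{x'}S]$ by Lemma~\ref{lem:sign}.

If $x'$ lies in the chart of $z^{m_j}$, then $S=\bfD_F\times\Spec\Sym(V\otimes\psi_j^{-1})$ for a subgroup $F\subseteq K$. By (T2), $[V_{x'}]\equiv[V\otimes\psi_j^{-1}]$. The right side has a trivial summand, so $\dim V_{x'}<t$.

Otherwise $x'$ lies in the chart of some $v_i$, and all $z^{m_j}/v_i$ vanish at $x'$. Then $S$ is open in the projective space of $V$, and again $\dim V_{x'}\le t-1$.

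In both cases $C$ acts trivially on $S$, which gives (T1). The group $M_{x'}^\gp$ is generated by $M^\gp$ and the class of the exceptional divisor. This class has weight zero and is fixed by $G_{x'}$, which gives (T2).
\end{proof}

\subsection{The main theorem}

\subsubsection{Removing the roots}\label{sec:coarse}
Let $\cX$ be tame. Apply Propositions~\ref{prop:step1}, \ref{prop:step2} and \ref{prop:step3} in turn. We obtain a proper birational morphism $\tX\to\cX_1$ with finite relative inertia. The stack $\tX$ has almost toroidal inertia, and its good moduli space $X'$ is projective over $X_1$.

The morphism $g\colon\tX\to\cX_1\times_{X_1}X'$ is proper. It is cohomologically affine, since $\tX\to X'$ is so and the target has affine diagonal over $X'$. Put
\[\cX'=\Spec g_*\cO_{\tX}.\]
This stack is finite over $\cX_1\times_{X_1}X'$, so it is projective and birational over $\cX$. The morphism $\tX\to\cX'$ is a relative good moduli space, and $\cX'$ has good moduli space $X'$. We take the image of the boundary of $\tX$ as the boundary of $\cX'$.

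\begin{lemma}\label{lem:coarse}
The stack $\cX'$ is toroidal, and its inertia is almost toroidal.
\end{lemma}
\begin{proof}
Let $\tilde x$ and $x'$ be the special points above a geometric point of $X'$. The induced map $BG_{\tilde x}\to BG_{x'}$ is a relative good moduli space, so $G_{\tilde x}\to G_{x'}$ is surjective. Its kernel $\mu$ is finite and normal, so it acts trivially on $L_{\tilde x}$. It acts trivially on $K_{\tilde x}$ by (T2). Being finite, it acts trivially on $M_{\tilde x}$.

Let $U\to\cX'$ be a smooth cover by a scheme, and put $\cW=U\times_{\cX'}\tX$. This is a good toroidal stack with moduli space $U$. Let $w$ be a point of $\cW$ above $\tilde x$; its stabilizer is $\mu$. Since $V_{\tilde x}=0$, the stratum of $\tX$ meets the fiber over $X'$, near $\tilde x$, in $BG_{\tilde x}$. So the stratum of $\cW$ meets the fiber over $U$ in $B\mu$, that is, $V_w=0$. Hence the inertia of $\cW$ is almost toroidal at $w$, and therefore near $w$.

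By Proposition~\ref{prop:quot}, $\cX'$ is toroidal near $x'$, and $M_{x'}$ is the submonoid of $\mu$-invariant monomials in $M_{\tilde x}$. In particular $K_{x'}\subseteq K_{\tilde x}$, which gives (T2). By the same proposition, the stratum through $x'$ is the relative good moduli space of the stratum through $\tilde x$. Its fiber over $X'$ is therefore $BG_{x'}$, so $V_{x'}=0$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\cX$ be a tame toroidal stack, let $\cX'$ be as in \S\ref{sec:coarse}, and let $\cX''$ be the barycentric modification of $\cX'$. Then assertions (i)--(iii) of Theorem~\ref{th:A} hold. Both modifications are isomorphisms over every open subspace of $X$ above which $\cX$ is a gerbe with empty boundary.
\end{theorem}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:coarse} and Proposition~\ref{prop:quot}, and part (ii) from Proposition~\ref{prop:bary}. The three modifications leading to $\tX$ commute with strict strongly equivariant morphisms. So does $g_*\cO_{\tX}$, because $g$ is cohomologically affine, and so does the monoid $M_{x'}$ described above. This proves (iii). Where $M=0$ and $V=0$, all the ideals we blow up are trivial.
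\end{proof}

\subsubsection{Group actions}
An action of $G$ on a toroidal scheme $Y$ means an action on the logarithmic scheme. It is \emph{relatively affine} if there is an invariant affine morphism $Y\to X$ such that $\cO_X$ is the sheaf of invariants.

\begin{corollary}\label{cor:groups}
Let $G$ be a linearly reductive group scheme which is smooth or diagonalizable. Suppose that it acts relatively affinely on a toroidal scheme $Y$, with linearly reductive stabilizers. Then there are equivariant projective birational morphisms of toroidal schemes $Y''\to Y'\to Y$ such that $Y'$ has a toroidal good quotient and the action on $Y''$ is toroidal. They commute with strict strongly equivariant morphisms.
\end{corollary}
\begin{proof}
By (L3), $\cX=[Y/G]$ is a tame toroidal stack. Let $Y'$ and $Y''$ be the pullbacks of $\cX'$ and $\cX''$. We only have to show that $Y'$ is toroidal for the pulled back logarithmic structure. This is clear if $G$ is smooth.

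Let $G=T\times E$ with $T$ a torus and $E$ finite diagonalizable. Then $\cY=[Y/T]$ is toroidal and is an $E$-torsor over $\cX$. We claim that each modification in \S\S\ref{sec:step1}--\ref{sec:step3} pulls back a toroidal $E$-torsor to a toroidal one. By the proof of Lemma~\ref{lem:transfer}, it suffices to show that, for a chart centered at $x$, the stack $\cY\times_\cX\cX_U^0$ is logarithmically regular for $P$ at the points above $x$.

Let $H\subseteq E$ be the image of $G_x$. The stack $[\cY/H]$ is toroidal by (L3). It is an $E/H$-torsor over $\cX$ on which $G_x$ acts trivially, so near $x$ it is pulled back from $X$. Hence our chart induces centered charts of $[\cY/H]$, and these satisfy \eqref{eq:P}. The flat morphism $\cY\to[\cY/H]$ has gerbes as fibers at the points in question, because $G_x\to H$ is onto. The claim follows from (L3).

So $\cY\times_\cX\tX$ is toroidal. The proof of Lemma~\ref{lem:coarse} used the smoothness of $U\to\cX'$ only to know that $\cW$ is toroidal. It therefore applies to a smooth cover $U$ of $\cY\times_\cX\cX'$, and shows that this stack is toroidal. Hence so is $Y'$.
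\end{proof}

\section{Beyond tame stacks}

\subsection{Non-proper torification}
The first two steps of the next proof adapt the reduction of stabilizers in \cite{Ki,ER}. The last two deal with the absence of stable points.

\begin{theorem}\label{th:general}
Let $\cX\to X$ be a good toroidal stack. There is a morphism $f\colon\cX'\to\cX$ from a good toroidal stack $\cX'\to X'$ with the following properties.

(i) $f$ is representable and is an isomorphism over a dense open subspace of $X$, and $X'\to X$ is projective and birational.

(ii) $X'$ is toroidal and $\cX'\to X'$ is logarithmically smooth.

(iii) If the generic points of $\cX$ are special, then $\cX'$ has almost toroidal inertia.

(iv) The construction commutes with flat strict strongly equivariant morphisms.
\end{theorem}
\begin{proof}
We may assume that $X$ is connected. Let $s$ be the maximal dimension of a stabilizer.

{\sc Step 1: \em the center.} Suppose first that $\cX$ has charts. On a model with $\dim G<s$ put $J=(1)$. On a model with $\dim G=s$ let $J$ be the ideal of the fixed scheme of $C$. With $V=V^C\oplus W$, this is
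\[J=(W)+(z^m:\ m\in M\setminus K).\]
Let $y$ be a special point of such a chart. If $\dim G_y<s$, then $J$ is the unit ideal near $y$. Otherwise $C_y=C$. We claim that near $y$ the ideal $J$ is the sum of the $\cJ(\cE)$, over all vector bundles $\cE$ whose fiber at $y$ has no $C_y$-invariants. Indeed, $J$ is generated by representations without $C$-invariants. Conversely, on $V(J)$ the $C$-invariants of such an $\cE$ form a subbundle which vanishes at $y$, so all homomorphisms from $\cE$ to $\cO_{V(J)}$ vanish near $y$. Hence the ideals $J$ glue, and define a closed substack $\cZ$.

{\sc Step 2: \em lowering $s$.} Suppose that $\pi(\cZ)\ne X$. By Lemmas~\ref{lem:perm} and \ref{lem:transfer}, the normalized blowing up of $J$ is toroidal. Take the open substack on which some invariant section of some $\cO(n)$, $n>0$, defined locally on $X$, does not vanish. By \cite[Proposition 3.4]{ER} it has a good moduli space which is projective over $X$. It is isomorphic to $\cX$ over $X\setminus\pi(\cZ)$.

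At a $C$-fixed point of the blowing up, the fiber of $\cO(1)$ is a quotient of a representation without $C$-invariants. So it is a character of $C$ of infinite order, and all the invariant sections vanish there. Thus all stabilizers of the open substack have dimension less than $s$.

If $\cX$ does not have charts, perform this step over $X^{\rm t}$ and over $X_\QQ$. The results agree on the overlap. The second one spreads out to some $X[1/N]$ compatibly with the first, and we glue over $X=X^{\rm t}\cup X[1/N]$.

After finitely many repetitions, all special stabilizers have dimension $s$. If one special point is not toral, then neither is the special point over the generic point of $X$, so $X^{\rm t}$ is empty. Thus $\cX$ now has charts, and $\pi(\cZ)=X$.

{\sc Step 3: \em a local retraction.} Take a centered chart. The ring $A^C$ is finite over $R$, and the $G$-stable closed subscheme of $\Spec A^C$ defined by $(JA)^C$ surjects onto $\Spec R$. So $(JA)^C$ is nilpotent. It is then zero, because $A_x$ is a domain. Thus $A^C\cong A/JA$.

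It follows that no element of $F=M\cap K$ is divisible by an element of $M\setminus K$. So $F$ is a face, and $J=(W,M\setminus F)$. By \eqref{eq:P}, (L1) and (L2), the stack $\cZ$ is toroidal, with monoid $F$ at $x$. Its good moduli space is $X$, it satisfies (T1), and $\cZ\to X$ is a homeomorphism. The surjection
\[A^C\otimes_{\ZZ[F]}\ZZ[M]\otimes_\Lambda\Sym W\longrightarrow A\]
is an isomorphism modulo $(M^+,W)$. By Lemma~\ref{lem:log}(ii) it is an isomorphism. Since $M^\gp/F^\gp$ is torsion free, we obtain, \'etale locally on $X$, a logarithmically smooth retraction $\cX\to\cZ$.

{\sc Step 4: \em conclusion.} Apply Theorem~\ref{th:main} to $\cZ$. The modification of \S\ref{sec:step1} is trivial by (T1). We get $\cZ'\to\cZ$, with $X'\to X$ projective and $\cZ'$ finite over $\cZ\times_XX'$. The morphism $X'\to X$ is birational because $\cZ\to X$ is a homeomorphism. Let $\cX'$ be the normalization of the main component of $\cX\times_XX'$. Its boundary is the union of the preimages of the boundaries of $\cX$ and $X'$.

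Locally on $X$, form the fiber product of $\cX$ and $\cZ'$ over $\cZ$ in fine saturated logarithmic stacks. It is logarithmically smooth over $\cZ'$, hence toroidal and normal. It is also finite over $\cX\times_XX'$ and birational to $\cX$. So it equals $\cX'$. Therefore $\cX'$ is toroidal and logarithmically smooth over $X'$. Its good moduli space is finite and birational over the normal space $X'$, so it is $X'$. This proves (i) and (ii).

In the situation of (iii) we have $\cZ=\cX$ in Step 3, and so $\cX'=\cZ'$. A flat morphism sends generic points to generic points, so it preserves the condition $\pi(\cZ)\ne X$. All the other operations commute with strict strongly equivariant morphisms. This gives (iv).
\end{proof}

\subsection{Necessity of the hypotheses}

\subsubsection{The stabilizers}
The following result completes the proof of Theorem~\ref{th:A}. It also shows that $f$ cannot in general be proper in Theorem~\ref{th:general}(iii).

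\begin{proposition}\label{prop:necessary}
Let $\cX'\to\cX$ be a proper, representable and birational morphism of good toroidal stacks. If $\cX'$ has almost toroidal inertia, then $\cX$ is tame.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:tame} we need only consider a special point $x$ of characteristic zero. Take a chart of $\cX_\QQ$ centered at $x$. A closed point $x'$ of $\cX'_R$ lies above $x$ and is special, so $G_{x'}$ is reductive. Its orbit $G_x/G_{x'}$ is therefore affine as well as proper, hence finite. So $C_{x'}=C$.

Since $V_{x'}=0$, a chart at $x'$ shows that the generic stabilizer contains a connected semisimple group of the same dimension as $[C,C]$. The only such subgroup of $G$ is $[C,C]$. So $[C,C]$ fixes the generic point of $\Spec A$, and it acts trivially on $V_x$.
\end{proof}

\begin{example}\label{ex:O2}
The stacks $\cX'$ and $\cX''$ in Theorem~\ref{th:A} cannot always be taken equal. Over $\mathbb C$, let $G=\Gm\rtimes\ZZ/2$ act on $Y=\bfA^2$ with weights $1,-1$ and by exchanging the axes, and let $D$ be the union of the axes. Suppose that $Y'\to Y$ is a normal equivariant modification with a good quotient $X'$. Then $X'$ is birational to the quotient $\bfA^1$ of $Y$, so it is quasi-finite over $\bfA^1$. As $Y'\to X'$ is affine, the fibers of $Y'\to Y$ are finite. Hence $Y'=Y$, and the stabilizer of the origin still exchanges the two branches of $D$.
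\end{example}

\subsubsection{The good moduli space}
Finally, we show that the relative affineness assumed in \cite[Theorem 1.1.1]{AT} cannot be removed.

\begin{proposition}\label{prop:counter}
There is a regular noetherian scheme $X$ with an action of $\Gm$ which admits no equivariant proper birational morphism from a toroidal scheme with a toroidal action.
\end{proposition}
\begin{proof}
We start from a classical non-excellent ring. Let $k$ have characteristic $p$, let $a\in k[[s]]$ be transcendental over $k(s)$, and let $R=k[[s]]\cap k(s,a^p)$. This is a discrete valuation ring. Put $f=u^p-a^p\in R[u]$. The one-dimensional local domain $R[u]/(f)$ has nonreduced completion, so its normalization is not finite.

Let $Y=\Spec R[u,t]$. Let $X$ be the blowing up of $Y\times\mathbf P^1$ along the disjoint regular centers $V(t)\times\{0\}$ and $V(t-f)\times\{\infty\}$, with $\Gm$ acting on $\mathbf P^1$. Let $Y_0,Y_\infty\subset X$ be the strict transforms of the two sections. Every fixed point outside $Y_0$ has a local coordinate of negative weight. Every fixed point outside $Y_\infty$ has one of positive weight.

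Suppose that $(X',D')\to X$ is as in the statement. Let $y$ be a geometric point of $X'\setminus D'$, and let $y_0=\lim_{\lambda\to0}\lambda y$. The group acts trivially on the stratum through $y_0$. A monomial that vanishes at $y_0$ is nonzero on the orbit of $y$, so its weight is positive. Hence no negative weight occurs in the completed local ring at $y_0$, and so $y_0$ maps to $Y_0$. In the same way, the limit at $\infty$ maps to $Y_\infty$. An orbit in $X$ that joins $Y_0$ to $Y_\infty$ lies in an irreducible fiber of $X\to Y$. Therefore $t$ and $t-f$ are invertible on $X'\setminus D'$; that is, they are monomials.

So $V(t,f)\subset X'$ is a union of closures of strata, and one of them dominates $\Spec R[u]/(f)$. By (L1) its normalization is finite over it, hence proper over $R[u]/(f)$. The global functions on this normalization form a normal domain which is a finite extension of $R[u]/(f)$. Then the normalization of $R[u]/(f)$ is finite, a contradiction.
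\end{proof}

\end{document}
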